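# Transitive maps with prescribed decomposition ideal and invariant measures on every Peano continuum without free arcs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Špitalský constructed, on one particular dendrite, a transitive map with infinite decomposition ideal, a unique periodic point and positive entropy. We show that a nondegenerate Peano continuum admits a transitive map with infinite decomposition ideal if and only if it has no free arc. On every such continuum, the decomposition ideal and the entropy can be prescribed independently and arbitrarily, while keeping a unique periodic point. We also prescribe the whole set of invariant measures. In particular, every dendrite without free arcs admits a topologically mixing map of zero entropy.

## 1. Introduction

Dynamical systems are continuous selfmaps of compact metric spaces, and measures are Borel probability measures. A *Peano continuum* is a locally connected continuum. It is a *dendrite* if it contains no simple closed curve. An arc in $X$ is *free* if removing its end points leaves an open subset of $X$.

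For $f:X\to X$ put $N_f(U,V)=\{n\ge1: f^n(U)\cap V\ne\emptyset\}$. The map is *transitive* if this set is nonempty for all nonempty open $U,V$, and *mixing* if it is always cofinite. It is *almost open* if the image of every nonempty open set has nonempty interior.

A *regular periodic decomposition* of length $m$ is a cover $(D_i)_{i\in\mathbb Z/m}$ of $X$ by regular closed sets with nowhere dense pairwise intersections and $f(D_i)\subset D_{i+1}$. The map is *relatively mixing* if, for some such decomposition, every $f^m|_{D_i}$ is mixing. The set of lengths of these decompositions is the *decomposition ideal* $DI(f)$. For transitive $f$ it is an *ideal*: a nonempty set of positive integers closed under divisors and least common multiples [3].

Given an ideal $I$, choose $p_1\mid p_2\mid\cdots$ in $I$ such that every member of $I$ divides some $p_k$. The *odometer* $\Omega_I$ is the group $\varprojlim\mathbb Z/p_k$ with the map $\omega\mapsto\omega+1$. It is finite if $I$ is finite, and is a point if $I=\{1\}$.

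### Known results

Dirbák, Snoha and Špitalský [7, Theorem C], extending work of Blokh on graphs, proved the following.

> **Dichotomy.** A transitive map of a continuum with a free arc is either conjugate to an irrational rotation of the circle, or is relatively mixing with positive entropy and dense periodic points.

Several examples show that this fails on particular dendrites without free arcs.

* Hoehn and Mouron [9] constructed a weakly mixing, non-mixing map of the Ważewski universal dendrite. It has a unique periodic point [1].
* Špitalský [15, Theorem 1] constructed a transitive dendrite map with infinite decomposition ideal, a unique periodic point and positive entropy. Its transitive points are end points, and it is almost open but not open. Every non-atomic invariant measure gives an extension of the dyadic odometer. The example can be made Lipschitz in a convex metric, with constant arbitrarily close to $1$.
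* Byszewski, Falniowski and Kwietniak [5] modified the Hoehn–Mouron map to be uniquely ergodic with zero entropy, answering a question of Baldwin [2]. Their map is weakly mixing, so its decomposition ideal is $\{1\}$, and it is not mixing.

Transitive maps of arbitrarily small positive entropy exist on every dendrite in which no subtree contains all free arcs [16]. Mixing maps of the Gehman dendrite realize every entropy in $(0,\infty]$ [12] and contain every surjective Cantor system as a subsystem [14].

Every nondegenerate Peano continuum admits an exact map [11] and a mixing non-exact map [10], both with dense periodic points. Karasová, Kowalewski and Oprocha [10] ask what the infimum of the entropy is on a given Peano continuum.

### New results

**Theorem A.** *Let $X$ be a nondegenerate Peano continuum without free arcs, let $o\in X$, and let $I$ be an ideal. Let $g$ be a homeomorphism of a zero-dimensional compact metric space $Y$. Assume that $Y$ is empty or that $(Y,g)$ has $\Omega_I$ as a topological factor.*

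*Then there are a continuous map $f:X\to X$ and an embedding $\iota:Y\to X\setminus\{o\}$, with $f(o)=o$ and $f\circ\iota=\iota\circ g$, such that:*

* **(a)** *$f$ is transitive and $DI(f)=I$. It is relatively mixing if $I$ is finite, and mixing if $I=\{1\}$.*
* **(b)** *Every $f$-invariant measure is carried by $\{o\}\cup\iota(Y)$. Hence $\operatorname{Per}(f)=\{o\}\cup\iota(\operatorname{Per}(g))$ and $h(f)=h(g)$, where $h(g)=0$ if $Y=\emptyset$.*
* **(c)** *Every cut point of $X$ is eventually mapped to $o$.*
* **(d)** *$f$ is almost open but not open.*

**Theorem B.** *If $X$ is the Ważewski dendrite and $o$ is a suitable branch point, then the map $f$ in Theorem A can be chosen so that, for every $L>1$, it is $L$-Lipschitz in some compatible convex metric.*

**Corollary C.** *Let $X$ be a nondegenerate Peano continuum without free arcs.*

1. *For every ideal $I$ and every $h\in[0,\infty]$, there is a transitive map of $X$ with decomposition ideal $I$, entropy $h$ and a unique periodic point.*
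2. *There is a mixing map of $X$ whose only invariant measure is a point mass.*
3. *For every infinite ideal $I$, there is a transitive map of $X$ with decomposition ideal $I$, zero entropy, a unique periodic point and a unique non-atomic invariant measure. With this measure it is isomorphic to $\Omega_I$.*
4. *For every ergodic automorphism of a non-atomic standard probability space, there is a mixing map of $X$ with a unique non-atomic invariant measure, and with this measure it is isomorphic to the given automorphism.*

**Corollary D.** *For a nondegenerate Peano continuum $X$, the following are equivalent:*

1. *$X$ has no free arc;*
2. *$X$ admits a transitive map with infinite decomposition ideal;*
3. *$X$ admits a transitive map with exactly one periodic point;*
4. *$X$ admits a mixing map with zero entropy.*

*Moreover, $X$ admits a transitive map with zero entropy if and only if it has no free arc or is a circle.*

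Theorems A and B contain every assertion of [15, Theorem 1]; see Section 7. Corollary D shows that the hypothesis on $X$ is optimal among Peano continua. It determines all dendrites on which Baldwin's zero entropy question has a positive answer. It also answers the question of [10] for continua without free arcs: the infimum is zero and is attained.

To our knowledge, even two very special cases are new: the existence of a mixing dendrite map with zero entropy, and of a transitive dendrite map with zero entropy and infinite decomposition ideal. The Lipschitz property is claimed only for the Ważewski dendrite.

### Method

We divide $X$ into a tree of nested cells and colour them by clopen subsets of an auxiliary zero-dimensional system $(Z,S)$. This gives closed sets $X_z$, $z\in Z$, which cover $X$. We construct $f$ with $f(X_z)\subset X_{Sz}$. For $z$ in the support of an invariant measure of $S$, every point of $X_z$, with at most one exception, is eventually mapped to $o$. This controls the invariant measures of $f$. Along suitable other orbits of $S$, the images of any given open set eventually cover the whole of $X_z$. This transfers the mixing properties of $S$ to $f$.

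Several ingredients come from earlier work. Densely interlaced colours and an index map on branches appear in [15]. A sequence of pieces converging to a fixed point, together with restricted return times, appears in [9, 5]. Bing partitions and maps that are locally constant on a dense open set are used in [11]. Our embedding of $Y$ follows the tree coding in [14].

## 2. The auxiliary system

Call a map $f$ *$I$-mixing* if it satisfies the following two conditions.

* **(α)** For all nonempty open $U,V$ there is $p\in I$ such that $N_f(U,V)$ contains all sufficiently large members of some residue class modulo $p$.
* **(β)** For every $p\in I$ there is a nonempty open $U$ with $N_f(U,U)\subset p\mathbb N$.

**Lemma 1.** *An $I$-mixing map $f$ of a compact metric space without isolated points satisfies Theorem A(a).*

*Proof.* By (α), $f$ is transitive, and it is mixing if $I=\{1\}$.

Let $(D_i)$ be a regular periodic decomposition of length $m$. For $i\ne j$ we have $\operatorname{int}D_i\cap D_j=\emptyset$. Thus $N_f(U,V)\subset m\mathbb N$ for nonempty open $U,V\subset\operatorname{int}D_i$. By (α), $m$ divides some $p\in I$, so $m\in I$. If $I$ is finite and $m=\max I$, then $p=m$, and $N_f(U,V)$ contains all large multiples of $m$. In that case $f^m|_{D_i}$ is mixing.

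It remains to construct a decomposition of each length $m\in I$. Take $U$ from (β), and take $x\in U$ with dense orbit. All iterates of $x$ have dense orbits. Put
$$D_i=\overline{\{f^n(x):n\equiv i \pmod m\}}.$$
These sets cover the space and satisfy $f(D_i)\subset D_{i+1}$.

Suppose that $D_i\cap D_j$ contains a nonempty open set $V$. After shrinking $V$, we have $f^k(V)\subset U$ for some $k\ge1$. There are $n\equiv i$ and $n'\equiv j$ with $f^n(x),f^{n'}(x)\in V$. Then $m$ divides both $n+k$ and $n'+k$, so $i=j$.

Hence $\bigcup_{i\ne j}(D_i\cap D_j)$ is closed, nowhere dense and forward invariant. It therefore contains no $f^n(x)$. So $f^n(x)\in\operatorname{int}D_{n\bmod m}$, and each $D_i$ is regular closed. ∎

**Lemma 2.** *Let $(Y,g)$ be as in Theorem A, with $Y\ne\emptyset$. There are an $I$-mixing homeomorphism $S$ of a zero-dimensional compact metric space $Z$, and a closed nowhere dense set $K=S(K)$, such that $(K,S)$ is conjugate to $(Y,g)$ and $K$ carries every $S$-invariant measure.*

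*Proof.* Call $A\subset\mathbb Z$ *sparse* if $|A\cap J|\le\sqrt{|J|}$ for every finite interval $J\subset\mathbb Z$. Singletons and subsets of sparse sets are sparse. If $A,A'$ are finite and sparse, then $A\cup(A'+n)$ is sparse for all large $|n|$. The indicator sequences of sparse sets form a subshift $W\subset\{0,1\}^{\mathbb Z}$, a bounded density shift in the sense of [17].

Let $\pi:Y\to\Omega_I$ be a factor map. Let $Z$ consist of the triples $(\omega,y,w)\in\Omega_I\times Y^{\mathbb Z}\times W$ such that, for all $i\in\mathbb Z$ and $k\ge1$,
$$w_i=\dots=w_{i+k-1}=0\ \Longrightarrow\ y_{i+1}=g(y_i)\ \text{ and }\ \pi(y_i)\equiv\omega+i\pmod{p_k}.\tag{1}$$
This set is closed. With $\sigma$ the left shift, $S(\omega,y,w)=(\omega+1,\sigma y,\sigma w)$ is a homeomorphism of $Z$.

Let $K$ be the set of triples in $Z$ with $w\equiv0$. The coordinate $y_0$ conjugates $(K,S)$ to $(Y,g)$. An invariant measure gives $\{w_0=1\}$ mass at most $\sqrt n/n$ for every $n$, so it is carried by $K$. The sets $\{\omega\equiv0\pmod p\}$ give (β).

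To prove (α), take $(\omega,y,w)\in U$ and $(\omega',y',w')\in V$. Choose $r$ so large that agreement with these points on the coordinates $[-r,r]$, and modulo $p_r$ in $\Omega_I$, forces a point of $Z$ to lie in $U$ or $V$, respectively.

Let $a$ be the greatest integer below $-r$ with $w_a=1$, and let $b$ be the least integer above $r$ with $w_b=1$. If either does not exist, choose it instead sufficiently far away on the corresponding side. Then
$$A=\{a,b\}\cup\{i\in[-r,r]:w_i=1\}$$
is sparse and contains every $i\in[a,b]$ with $w_i=1$. Define $a',b',A'$ in the same way from $w'$. Fix $q\ge\max(r,b-a,b'-a')$ and $y^*\in\pi^{-1}(\omega)$.

For large $n$ with $\omega+n\equiv\omega'\pmod{p_q}$, let $w''\in W$ be the indicator of $A\cup(A'+n)$, and put
$$y''_i=\begin{cases}y_i,&a<i\le b,\\ y'_{i-n},&a'+n<i\le b'+n,\\ g^i(y^*),&\text{otherwise.}\end{cases}$$
If $w''_i=0$, then $y''_i$ and $y''_{i+1}$ are given by the same line of this formula. A run of zeros of $w''$ that starts in one of the two copied blocks has length at most $q$, and corresponds to a run of zeros of $w$ or $w'$. Hence $z''=(\omega,y'',w'')$ satisfies (1).

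We have $z''\in U$ and $S^nz''\in V$, which proves (α). Since $z''\notin K$ and $U$ was arbitrary, $K$ is nowhere dense. ∎

Fix $Z,S,K$ from now on, and identify $Y$ with $K$. If $Y=\emptyset$, apply Lemma 2 to the system $\Omega_I$ instead, and omit everything below that concerns the cells $G$ and $G(k,v)$.

## 3. A tree of cells

Let $X$ be as in Theorem A, with $\operatorname{diam}X=1$. Interiors and boundaries are taken in $X$. Every arc in $X$ is nowhere dense, since an arc with nonempty interior contains a free arc. An indexed family of sets, or of nonnegative numbers, is *null* if for each $\delta>0$ only finitely many members have diameter, or value, greater than $\delta$.

We use the following standard facts [13, Chapter VIII]. A Peano continuum is a continuous image of $[0,1]$, is arcwise connected, and is uniformly locally arcwise connected. A continuum is Peano if and only if, for every $\varepsilon>0$, it is a finite union of connected sets of diameter less than $\varepsilon$.

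We also use **Bing's partition theorem** ([4]; see [8, Theorem 2.3.2]): every Peano continuum is a finite union of arbitrarily small Peano subcontinua that are regular closed in it and have pairwise disjoint relative interiors.

A *tile* is a Peano subcontinuum of $X$ that is regular closed in $X$. Tiles $A,B$ are *non-overlapping* if their interiors are disjoint. In that case $A\cap B\subset\partial A\cap\partial B$. The interior of a tile is dense in it, so Bing's theorem divides every tile into finitely many arbitrarily small non-overlapping tiles. Every tile other than $X$ has nonempty boundary.

**Lemma 3.** *Every nonempty closed nowhere dense subset $F$ of a tile $A$ lies in a nowhere dense subcontinuum of $A$.*

*Proof.* Map the middle-thirds Cantor set continuously onto $F$. Extend this map over the complementary intervals by arcs or constant paths in $A$ whose diameters tend to zero. The extension is continuous. Its image is a continuum and a countable union of closed nowhere dense sets, so it is nowhere dense by Baire's theorem. ∎

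**Lemma 4.** *Let $P$ be a tile, let $F\subset P$ be closed and nowhere dense with $\partial P\subset F$, and let $0<\varepsilon<1$. There are a Peano continuum $T$ with $F\subset T\subset P$, and a null family $\mathcal Q$ of non-overlapping tiles in $P\setminus F$ of diameter less than $\varepsilon$, such that*
$$P\setminus T=\bigcup_{Q\in\mathcal Q}\operatorname{int}Q$$
*and every neighbourhood of every point of $T$ contains infinitely many members of $\mathcal Q$.*

*Proof.* We construct finite families $\mathcal A_n$ of non-overlapping tiles of diameter less than $2^{-n}\varepsilon$. Let $\mathcal A_0$ be a division of $P$.

For $A\in\mathcal A_n$, Lemma 3 gives a nowhere dense continuum $C_A\subset A$ containing $\partial A\cup(F\cap A)$. Divide $A$ into tiles of diameter less than $2^{-n-1}\varepsilon$, so small that at least one misses $C_A$. Put the tiles that meet $C_A$ into $\mathcal A_{n+1}$. Put the components of the union of the other tiles into $\mathcal Q$. These finitely many components are tiles contained in $\operatorname{int}A\setminus F$, and they overlap no member of $\mathcal A_{n+1}$. Thus $\mathcal Q$ is null and non-overlapping.

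Put $T=\bigcap_n\bigcup\mathcal A_n$. It contains $F$ and misses $\operatorname{int}Q$ for every $Q\in\mathcal Q$. If $x\in P\setminus T$, take the last $n$ for which $x$ lies in some $A\in\mathcal A_n$. Then $x\in\operatorname{int}A$, and a neighbourhood of $x$ misses $\bigcup\mathcal A_{n+1}$. Hence $x$ is interior to one of the components taken from $A$.

If $x\in T$, then for each $n$ it lies in some $A\in\mathcal A_n$, and $A$ contains a member of $\mathcal Q$ created at step $n$. This proves the assertion about neighbourhoods.

The union $A^*$ of the tiles retained from $A$ is connected, because they cover $C_A$ and all meet it. It contains $\partial A$, so $A^*\cap B^*=A\cap B$ for distinct $A,B\in\mathcal A_n$. Therefore, if a subfamily of $\mathcal A_n$ has connected union, so do the tiles retained from it.

It follows that $T$ is a continuum. For the same reason, for each $A\in\mathcal A_n$, the unions of its successive generations of retained tiles decrease to a continuum $A^\infty\subset A$. We have $T=\bigcup_{A\in\mathcal A_n}A^\infty$ for every $n$, so $T$ is Peano. ∎

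**Lemma 5.** *For every tile $P\ne X$ there are a continuous surjection $u:P\to[0,1]$ vanishing on $\partial P$, and a closed nowhere dense set $F$ with $\partial P\subset F\subset P$, such that $u$ is constant on every connected subset of $P\setminus F$.*

*Proof.* Normalize $\operatorname{dist}(\cdot,\partial P)$ to a surjection $u_0:P\to[0,1]$. Let $D$ be a countable dense subset of $\operatorname{int}P$, and choose a Cantor set $\Delta\subset(0,1)\setminus u_0(D)$. Let $s:[0,1]\to[0,1]$ be a continuous nondecreasing surjection that is constant on each component of $[0,1]\setminus\Delta$. Take $u=s\circ u_0$ and $F=\partial P\cup u_0^{-1}(\Delta)$. This closed set misses $D$, so it is nowhere dense. ∎

We now define *cells* recursively. The only cell of level $0$ is $X$. Given a cell $P$, apply Lemma 4 with $\varepsilon=\frac12\operatorname{diam}P$. Use $F=\{o\}$ if $P=X$. Otherwise take $F$ and $u_P$ from Lemma 5. The resulting continuum $T_P$ is the *core* of $P$. The members of $\mathcal Q$ are its *children*, and are cells of the next level.

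Write $\ell(P)$ for the level and $P^-$ for the parent, with $X^-=X$. Then $o\in T_X$, and the following hold.

* **(C1)** The children of $P$ form a null family of non-overlapping tiles in $\operatorname{int}P$, each of diameter at most $\frac12\operatorname{diam}P$. Removing their interiors from $P$ leaves the Peano continuum $T_P$. It contains $\partial P$ and the boundaries of the children.
* **(C2)** Every neighbourhood of a point of $T_P$ contains infinitely many children of $P$.
* **(C3)** For $P\ne X$, the continuous function $u_P:P\to[0,1]$ vanishes on $\partial P$, is constant on each child, and maps $T_P$ onto $[0,1]$.

The last assertion holds because every child meets $T_P$.

Cells of equal level do not overlap. Hence a cell whose interior meets $T_P$ is $P$ or an ancestor of $P$. The cells containing a point $x$ in their interiors form a chain. If the chain is finite, then $x$ lies in the core of its last cell. If it is infinite, its cells shrink to $x$.

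Consequently, the *skeleton*
$$\Gamma=\bigcup_PT_P$$
is dense, and every nonempty open set contains a cell. The skeleton is connected, since $T_P\cap T_{P^-}\supset\partial P\ne\emptyset$ for $P\ne X$.

## 4. Construction of the map

### Colours

Take a sequence of distinct children of $X$ converging to $o$, and let $E_1,E_2,\dots$ be its even-numbered terms.

Choose finite clopen partitions $\mathcal P_k$ of $Z$ with mesh tending to zero, such that $\mathcal P_1=\mathcal P_2=\{Z\}$ and $\mathcal P_{k+1}$ refines both $\mathcal P_k$ and $S^{-1}\mathcal P_k$. For $v\in\mathcal P_{k+1}$, let $\hat v\in\mathcal P_k$ be the atom containing $S(v)$.

For $k\ge1$ and the atoms $v\in\mathcal P_k$ that meet $K$, choose distinct cells $G(k,v)$ of level $k$ as follows. The cell $G=G(1,Z)$ differs from all $E_j$. If $v'\subset v$, then $G(k+1,v')$ is a child of $G(k,v)$ on which $u_{G(k,v)}>1/2$. This is possible by (C2) and (C3).

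The cells $X$, $E_j$ and $G(k,v)$ are *special*. Their *colours* are
$$c(X)=c(E_j)=Z,\qquad c(G(k,v))=v.$$
All other cells are *ordinary*. Proceeding by levels, colour each ordinary child of $P$ by a nonempty clopen subset of $Z$ contained in $c(P)\setminus K$. Do this so that the following holds.

* **(C4)** For every nonempty clopen $d\subset Z$ contained in $c(P)\setminus K$, every neighbourhood of a point of $T_P$ contains infinitely many ordinary children of $P$ of colour $d$.

This can be done. Such sets $d$ exist because $K$ is nowhere dense, and there are only countably many. Every open set meeting $T_P$ contains infinitely many ordinary children. List all pairs consisting of a set $d$ and a member of a countable base of $X$ meeting $T_P$, each pair infinitely often. At each step, give colour $d$ to one new ordinary child in that open set. Colour the remaining children by any of the allowed sets.

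Colours decrease along chains of cells. A cell is special exactly when its colour meets $K$.

### Targets

Fix nonempty clopen sets $B_1\subset B_2\subset\cdots$ with union $Z\setminus K$.

**Lemma 6.** *One can assign to each cell $P\ne X$ a cell $\tau P$, its target, and a path $\gamma_P:[0,1]\to X$, with the following properties.*

* **(T1)** *$S(c(P))\subset c(\tau P)$ and $T_{\tau P}\subset\gamma_P([0,1])\subset T_{\tau P}\cup T_{(\tau P)^-}$.*
* **(T2)** *$\gamma_P(0)=e_P$. Here $e_P=o$ if $\ell(P)=1$, and otherwise $e_P$ is the constant value of $\gamma_{P^-}\circ u_{P^-}$ on $P$.*
* **(T3)** *For each $k$, the images of the paths $\gamma_P$ with $\ell(P)=k$ form a null family, with diameters at most $2^{3-k}$.*
* **(T4)** *$\tau E_1=\tau G=X$, $\tau E_{j+1}=E_j$ and $\tau G(k+1,v)=G(k,\hat v)$. Each ordinary cell of level $1$ has some $E_j$ as its target. For every $j$, some ordinary cell of level $1$ has colour $B_j$ and target $E_j$.*
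* **(T5)** *If $\ell(P)\ge2$, then $\tau P$ is a child of $\tau(P^-)$ or of $(\tau(P^-))^-$.*
* **(T6)** *Let $Q$ be a child of $\tau P$ other than $E_1,E_2,\dots$. Suppose that $z\in c(P)$ and $Sz\in c(Q)$. If $Q=G$, suppose also that $z\in B_1$. Then $P$ has a child $P'$ with $z\in c(P')$ and $\tau P'=Q$.*

*Proof.* Together with $\tau P$ we choose a *stem* $J_P$, which is an arc or a point in $T_{(\tau P)^-}$ joining $e_P$ to $T_{\tau P}$. We then let $\gamma_P$ traverse the stem on $[0,1/2]$ and satisfy
$$\gamma_P((1/2,1])=T_{\tau P}.\tag{2}$$
This is possible because cores are Peano continua.

*Level $1$.* The special cells have the targets prescribed in (T4). Choose distinct ordinary cells of colours $B_1,B_2,\dots$ and send them to $E_1,E_2,\dots$, respectively. Enumerate the remaining ordinary cells of level $1$ and send the $i$-th to $E_i$.

Thus $\tau$ is finite-to-one on level $1$. Since $E_j\to o$ and $T_X$ is uniformly locally arcwise connected, the targets form a null family, and the stems can be chosen to form one too.

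*Inductive step.* Suppose $P\ne X$ has been treated, and put $s_P=\operatorname{diam}\tau P$. We treat its children $P'$ in three steps, arranging that
$$\operatorname{diam}\tau P'\le s_P/2,\qquad \operatorname{diam}J_{P'}\le s_P,\tag{3}$$
and that these two families of numbers are null.

*Step 1: special children.* There are finitely many, and they occur only if $P=G(k,v)$. The prescribed target of such a child $P'$ is a child of $\tau P$. Since $u_P>1/2$ on $P'$, (2) gives $e_{P'}\in T_{\tau P}$. Choose any stem in $T_{\tau P}$.

*Step 2: children needed for (T6).* Enumerate the children of $\tau P$ other than the $E_j$ as $Q_1,Q_2,\dots$. Let $d_i$ be the set of points $z$ that satisfy the hypotheses of (T6) for $Q_i$ and do not lie in the colour of a special child of $P$ with target $Q_i$. This set is clopen.

We claim that $d_i\cap K=\emptyset$. This is clear if $Q_i=G$, since then $d_i\subset B_1$. Otherwise, suppose $z\in d_i\cap K$. Both $P$ and $Q_i$ are then special. Hence $Q_i=G(k,v'')$ for some $k\ge2$, and (T4) forces $P=G(k,v)$ for some $v$. Let $v'\in\mathcal P_{k+1}$ contain $z$. Then $\widehat{v'}=v''$. So $G(k+1,v')$ is a child of $P$ with target $Q_i$ whose colour contains $z$, a contradiction.

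Treat successively each $i$ with $d_i\ne\emptyset$. By (2) and (C3), there is $x_i\in T_P$ with
$$u_P(x_i)>1/2,\qquad \gamma_P(u_P(x_i))\in\partial Q_i.$$
By (C4), there is an unused ordinary child $P'$ of colour $d_i$ arbitrarily close to $x_i$. Choose it so close that $e_{P'}$ lies in $T_{\tau P}$ and can be joined there to $\partial Q_i$ by a stem of diameter less than $1/i$. Put $\tau P'=Q_i$.

*Step 3: the remaining children.* Enumerate them, and let $P'$ be the $i$-th. By (T1) for $P$, we have $e_{P'}\in T_Q$ for some $Q\in\{\tau P,(\tau P)^-\}$. The set $S(c(P'))$ is nonempty, clopen and contained in $c(Q)\setminus K$.

By (C4), $Q$ has ordinary children of this colour in every neighbourhood of $e_{P'}$. Choose one as $\tau P'$, together with a stem in $T_Q$, so that both have diameter less than $s_P/(2i)$.

All three steps satisfy (3) and the nullness requirement. By induction, $s_P\le2^{1-\ell(P)}$, and the targets and stems on each level form null families. This gives (T3). The other properties hold by construction. ∎

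### The map

Put $f_0\equiv o$. Suppose $f_{k-1}$ is continuous and equals $e_P$ on each cell $P$ of level $k$. Define $f_k=\gamma_P\circ u_P$ on each such cell, and $f_k=f_{k-1}$ elsewhere.

The two formulas agree on $\partial P$. Making this change on finitely many cells therefore gives a continuous map. By (T3), $f_k$ is a uniform limit of such maps, and is within $2^{3-k}$ of $f_{k-1}$. By (C3) and (T2), the induction continues.

Thus $f=\lim f_k$ is continuous. No change is made on $T_P$ after step $\ell(P)$, so
$$f(T_X)=\{o\},\qquad T_{\tau P}\subset f(T_P)\subset T_{\tau P}\cup T_{(\tau P)^-}\quad(P\ne X).\tag{4}$$

## 5. Proof of Theorem A

This section uses only the description of the special cells and colours, (C1)–(C4), and (T1)–(T6).

**Lemma 7.** *For every cell $P$ there is $n\ge0$ with $\tau^nP=X$. Every point of $\Gamma$ is eventually mapped to $o$.*

*Proof.* By (T4), (T5) and induction, $\ell(\tau P)\le\ell(P)$. Moreover, if $\ell(\tau P)=\ell(P)\ge2$, then $(\tau P)^-=\tau(P^-)$.

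We prove the first assertion by induction on the level. It holds on level $1$ by (T4). Let $\ell(P)=k\ge2$. If all $\tau^nP$ had level $k$, then all $\tau^n(P^-)=(\tau^nP)^-$ would have level $k-1\ge1$, contrary to the inductive hypothesis. So the level eventually drops, and the inductive hypothesis applies.

Now let $x\in T_{P_0}$. As long as $P_n\ne X$, (4) lets us choose $P_{n+1}\in\{\tau P_n,(\tau P_n)^-\}$ with $f^{n+1}(x)\in T_{P_{n+1}}$. If this continued forever, the levels would stabilize. Then $P_{n+1}=\tau P_n$ for all large $n$, contradicting the first assertion. Hence some iterate of $x$ lies in $T_X$, and the next one is $o$. ∎

For $z\in Z$, define the closed set
$$X_z=X\setminus\bigcup\{\operatorname{int}Q:\ Q\text{ is a cell and }z\notin c(Q)\}.$$
Every point lies in some $X_z$, because the colours along its chain are nested nonempty compact sets.

For $z\in c(P)$ put $P_z=P\cap X_z$. Then
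$$P_z=\overline{\bigcup\{T_Q:\ Q\text{ is }P\text{ or a descendant of }P,\ z\in c(Q)\}}.\tag{5}$$
Indeed, each such $T_Q$ lies in $X_z$, since it meets the interiors only of $Q$ and its ancestors. Conversely, a point of $P_z$ either lies in one of these cores or lies in an infinite chain of such cells $Q$. In the latter case it is a limit of their cores.

Let $O_z$ be the union of $T_X$ and the sets $Q_z$, where $Q$ ranges over the ordinary cells of level $1$ with $z\in c(Q)$. Then
$$X_z=O_z\cup G_z\cup\bigcup_{j\ge1}(E_j)_z.\tag{6}$$

**Lemma 8.** *For every $z\in Z$:*

1. *$f(X_z)\subset X_{Sz}$.*
2. *If $P\ne X$, $\tau P\ne X$ and $z\in c(P)$, then $f(P_z)\supset(\tau P)_{Sz}$.*
3. *If $\tau P=X$, then $f(P_z)\supset O_{Sz}$. If also $z\in B_1$, then $f(P_z)\supset G_{Sz}$.*
4. *$f(G_z)\supset G_{Sz}$.*

*Proof.* Part 1 follows from (4), (5), (T1) and continuity.

For part 2, let $Q$ be $\tau P$ or a descendant of it, with $Sz\in c(Q)$. Apply (T6) along the chain from $\tau P$ to $Q$. Its exceptions do not arise, since they concern only children of $X$. We obtain a cell $P'$, equal to $P$ or descending from it, with $z\in c(P')$ and $\tau P'=Q$. Thus $T_Q\subset f(T_{P'})\subset f(P_z)$. Since $f(P_z)$ is compact, (5) finishes the proof.

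In part 3, $P$ is $E_1$ or $G$, so $c(P)=Z$. The claim follows from (4), (T6) and part 2 applied to the children of $P$. Part 4 follows from part 2 applied to $G(2,Z)\subset G$. ∎

**Lemma 9.** *For every nonempty open $U\subset X$, there are a nonempty open $U'\subset Z$ and an integer $m_1$ such that*
$$f^m(U)\supset X_{S^mz}\qquad\text{for all }z\in U',\ m>m_1.$$

*Proof.* Choose an ordinary cell $P\subset U$ and $n$ with $\tau^nP=X$. For $z\in c(P)$, Lemma 8 gives $f^n(P_z)\supset O_{S^nz}$.

The compact set $S^n(c(P))$ misses $K$, so it lies in $B_j$ for all $j\ge j_0$, for some $j_0$. By (T4) and Lemma 8,
$$f^{n+1}(P_z)\supset(E_j)_{S^{n+1}z}\qquad(j\ge j_0).$$
Since $\tau E_{j+1}=E_j$ and $\tau E_1=X$, repeated use of Lemma 8 gives
$$f^m(P_z)\supset O_{S^mz}\cup\bigcup_{j\ge1}(E_j)_{S^mz}\qquad(m>n+j_0).$$

By (α) for $S$, there is $m_1>n+j_0$ such that $U'=c(P)\cap S^{-m_1}(B_1)$ is nonempty. For $z\in U'$, parts 3 and 4 of Lemma 8 give $f^m(P_z)\supset G_{S^mz}$ for all $m>m_1$. Now apply (6). ∎

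**Proof of (a).** By Lemma 1, it suffices to show that $f$ is $I$-mixing.

Given nonempty open $U,V\subset X$, take $U',m_1$ from Lemma 9 and a cell $Q\subset V$. Since $T_Q\subset X_z$ for $z\in c(Q)$,
$$N_f(U,V)\supset N_S(U',c(Q))\cap(m_1,\infty).$$
Thus (α) passes from $S$ to $f$.

Let $p\in I$. By (β) for $S$, (C4), and the nowhere density of $K$, there is a cell $P$ with $N_S(c(P),c(P))\subset p\mathbb N$. Suppose $x,f^n(x)\in\operatorname{int}P$, and choose $z$ with $x\in X_z$. Then $f^n(x)\in X_{S^nz}$, so both $z$ and $S^nz$ lie in $c(P)$. Hence $p\mid n$, which proves (β).

**Proof of (b).** For $z\in K$, let $v_k(z)$ be the atom of $\mathcal P_k$ containing $z$. Define $\iota(z)$ to be the unique point of $\bigcap_kG(k,v_k(z))$.

The map $\iota$ is continuous, because cells of level $k$ have diameter at most $2^{-k}$. The point $\iota(z)$ is interior to each of these cells. Hence $\iota$ is injective and its image misses $\Gamma$, which contains $o$. By (4), some point of $G(k+1,v_{k+1}(z))$ is mapped into $G(k,v_k(Sz))$. Letting $k\to\infty$ gives $f(\iota(z))=\iota(Sz)$.

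Let $z\in K$ and $x\in X_z\setminus\Gamma$. The chain of $x$ is infinite and all its colours contain $z$. Its cells are therefore special, and $x=\iota(z)$. When $Y=\emptyset$, there is no infinite chain of special cells. In both cases,
$$X_z\subset\Gamma\cup\iota(Y)\qquad(z\in K).\tag{7}$$

The set $R=\{(x,z):x\in X_z\}$ is closed, since its complement is the union of the open sets $\operatorname{int}Q\times(Z\setminus c(Q))$. It projects onto $X$ and is forward invariant under $f\times S$.

Let $\mu$ be $f$-invariant. Lift it to a measure on $R$, and take a limit point of the Cesàro averages of its images under $f\times S$. This gives an invariant measure on $R$ with first marginal $\mu$. Its second marginal is $S$-invariant, and hence is carried by $K$. By (7), $\mu$ is carried by $\Gamma\cup\iota(Y)$.

Each set $f^{-n}(o)$ contains $o$ and has measure $\mu(\{o\})$. By Lemma 7, $\mu(\Gamma\setminus\{o\})=0$. Thus $\mu$ is carried by $\{o\}\cup\iota(Y)$.

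Every periodic orbit carries an invariant measure, which gives the formula for $\operatorname{Per}(f)$. The variational principle [6] gives $h(f)=h(g)$.

**Proof of (c).** If $x\notin\Gamma$, then $X\setminus\{x\}$ contains the dense connected set $\Gamma$, so it is connected. Thus all cut points lie in $\Gamma$, and Lemma 7 applies.

**Proof of (d).** Every nonempty open set contains an ordinary cell $P$, and then $\tau P\ne X$. By (C4), $\tau P$ has a child $Q$ of colour $S(c(P))$. Every $x\in\operatorname{int}Q$ lies in $X_{Sz}$ for some $z\in c(P)$. By Lemma 8, $x\in(\tau P)_{Sz}\subset f(P)$. So $f$ is almost open.

Now let $P$ be ordinary of level $1$, and choose $x\in T_P$ with $u_P(x)>0$. Then $x\in\operatorname{int}P$, and $f(x)$ lies in the core of $X$ or of some $E_j$. These cells have colour $Z$.

The open set $Z\setminus S(c(P))$ is nonempty, as it contains $K$. Choose a nonempty clopen set $d$ in it that misses $K$. By (C4), every neighbourhood of $f(x)$ contains a cell of colour $d$. The interior of such a cell misses
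$$f(\operatorname{int}P)\subset\bigcup_{z\in c(P)}X_{Sz}.$$
Hence $f(\operatorname{int}P)$ is not open. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

We carry out the same construction with arcs as cores.

**The dendrite.** Start with an arc parametrized by $[0,1]$, with initial point $o$. At $o$, and at each rational parameter in $(0,1)$, attach countably infinitely many parametrized arcs by their initial points. Repeat this on every new arc, at the rational parameters in $(0,1)$ only. This gives a tree $\Gamma$ made of countably many arcs $T_\alpha$, arranged in levels.

Call a family of positive lengths $(\lambda_\alpha)$ *admissible* if it is null and
$$\sum_k\Lambda_k<\infty,\qquad\text{where }\Lambda_k=\sup_{\ell(\alpha)=k}\lambda_\alpha.$$
It defines a path metric on $\Gamma$ in which each parametrization has constant speed.

Take a finite subtree consisting of the first arc, all arcs longer than $\varepsilon$, and their ancestors. The first point retraction onto it is $1$-Lipschitz in every admissible metric. In the given metric it moves points by at most $\sum_k\min(\varepsilon,\Lambda_k)$, which tends to zero with $\varepsilon$. On a finite subtree, any two admissible metrics are bi-Lipschitz equivalent.

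It follows that $\Gamma$ is totally bounded and that all admissible metrics are uniformly equivalent. They therefore extend to compatible convex metrics on one completion $X$. This is a compact real tree, hence a dendrite. Its branch points have infinite order and are dense in every arc, so it is the Ważewski dendrite.

**Cells and colours.** Let the cell with core $T_\alpha$ be the closure of the union of $T_\alpha$ and its descendants. Let $u_P$ be the parameter of the first point retraction of $P$ onto $T_P$. Initially, give the children of each arc a null family of lengths, each at most one eighth of the length of their parent. Normalize so that $\operatorname{diam}X=1$. Then (C1)–(C3) hold.

Let the $E_j$ be the children attached at $o$. Choose all the cells $G(k,v)$ among children attached at parameter $3/4$. Colour the ordinary children so that every allowed colour occurs infinitely often at every rational parameter in $(0,1)$. Then (C4) holds.

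**Targets.** Define $\tau$ on level $1$ as in Lemma 6, and always let $\gamma_P$ be the parametrization of $T_{\tau P}$. On level $1$ these paths start at $o$.

In Step 1, a special child and its target are both attached at parameter $3/4$. In Step 2, choose $P'$ at the same parameter as $Q_i$. In Step 3, choose $\tau P'$ among the children of $\tau P$ of colour $S(c(P'))$ attached at the same parameter as $P'$, using distinct targets for distinct $P'$.

Thus $\tau$ maps the children of $P$ to children of $\tau P$, finite-to-one and preserving the attachment parameter. This gives (T2), and it gives (T3) by the same induction as before. The other properties in Lemma 6 are unchanged. The resulting map $f$ therefore satisfies Theorem A. It collapses $T_X$ to $o$, and maps every other $T_P$ onto $T_{\tau P}$, preserving parameters.

**The metrics.** We have $\tau^{-1}(X)\subset\{E_1,G\}$. For $Q\ne X$, the set $\tau^{-1}(Q)$ consists of finitely many cells of level $1$ and finitely many children of each member of $\tau^{-1}(Q^-)$. By induction on $\ell(Q)$, the map $\tau$ is finite-to-one. Also, $\tau$ lowers levels by at most one: this holds on level $1$ and passes to children.

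Let $n(P)$ be the integer with $\tau^{n(P)}P=X$. Then $n(P)\ge\ell(P)$, and each set $\{P:n(P)\le n\}$ is finite. So for every $L>1$ the lengths
$$\lambda_P=L^{-n(P)}$$
are admissible. In the corresponding metric, $f$ is constant on $T_X$ and is a similarity of ratio $L$ on every other core. Every arc in $\Gamma$ is a finite concatenation of subarcs of cores. Hence $f$ is $L$-Lipschitz on $\Gamma$, and by density on $X$. ∎

## 7. Consequences

We use the **Jewett–Krieger theorem** (see [6]): every ergodic automorphism of a non-atomic standard probability space is isomorphic to a minimal, uniquely ergodic homeomorphism of the Cantor set. By the variational principle, there is therefore a minimal Cantor homeomorphism $M_h$ of each entropy $h\in[0,\infty]$.

**Proof of Corollary C.** Apply Theorem A with the following data.

1. Take $Y=\Omega_I\times M_h$. It has entropy $h$ and no periodic points.
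2. Take $I=\{1\}$ and $Y=\emptyset$.
3. Take $Y=\Omega_I$.
4. Take $I=\{1\}$, and let $Y$ be a Jewett–Krieger model of the automorphism. ∎

**Proof of Corollary D.** If $X$ has no free arc, Corollary C gives all the required maps.

If $X$ has a free arc, apply the dichotomy of [7]. An irrational rotation has decomposition ideal $\{1\}$, has no periodic point, and is not mixing. A map of the other kind has positive entropy and infinitely many periodic points. Being relatively mixing, it also has finite decomposition ideal [3]. Thus conditions 2, 3 and 4 all fail.

The last assertion follows from the same dichotomy, since irrational rotations have zero entropy. ∎

**Recovering Špitalský's theorem.** In Theorem B take $I=\{2^k:k\ge0\}$ and $Y=\Omega_I\times M_h$ with $h>0$. By Theorem A(c), transitive points are not cut points, so they are end points of the dendrite. By Theorem A(b), every non-atomic invariant measure is carried by $\iota(Y)$, and so has the dyadic odometer as a factor. The remaining assertions of [15, Theorem 1] are immediate from Theorems A and B.

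Taking $Y=\Omega_I$ instead gives a map with the same properties, except that its entropy is zero and its unique non-atomic invariant measure makes it isomorphic to the dyadic odometer.
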